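\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\med}{med}
\setlist{itemsep=0pt,topsep=2pt}

\title{Quantal Response Equilibrium with a Continuum of Types and Many Actions:\\ Characterization and the Limits of Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Friedman and Gon\c{c}alves characterized quantal response equilibrium (QRE) in Bayesian games with two actions, a continuum of types, and monotone payoffs. We allow any finite number of actions and arbitrary continuous payoffs, and characterize QRE by a family of finite linear systems. With two actions, the characterization reduces to comparisons between pairs of types. With three actions and increasing differences, translation-invariant QRE is characterized by five explicit inequalities between pairs of types. No result of this form holds for four or more actions. Even under increasing differences, for every $k$ there is a strategy that is not a QRE although any $k$ of its types are consistent with one quantal response function.

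\medskip\noindent
\textbf{Keywords:} quantal response; Bayesian games; increasing differences; nonparametric analysis.\\
\textbf{JEL Classifications:} C44, C72.
\end{abstract}

\section{Introduction}

Quantal response equilibrium (QRE), due to McKelvey and Palfrey (1995), replaces best responses by noisy ones while keeping beliefs correct. Its regular version (Goeree, Holt, and Palfrey 2005) leaves the form of the noise open. It asks only that better actions be chosen more often and that an action be chosen more often when its payoff rises. In a Bayesian game all types share one quantal response function, so the behavior of each type restricts that of the others. Friedman and Gon\c{c}alves (2024), henceforth FG, determined these restrictions for two actions, one-dimensional types, and monotone payoffs. They showed that the QRE are the continuous, interior, strictly increasing strategies under which the indifferent type mixes uniformly. They left larger action sets for future work.

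In this paper, we study any finite number $n$ of actions. The new difficulty is that, for $n\ge3$, a type can restrict another through payoff vectors that no type faces. Bounds on different actions, coming from different types, meet at such a vector and must be compatible with probabilities that sum to one.

We give three characterizations. Theorem~\ref{t:general} covers every game with continuous payoffs and a compact type space. It identifies QRE with the uniform solvability of finite linear systems on grids built from the observed payoffs. Theorem~\ref{t:two} gives a closed form for two actions, which removes all of FG's monotonicity and non-triviality assumptions. Theorem~\ref{t:three}, our main positive result, gives a closed form for three actions with increasing differences and translation-invariant quantal response. Choice probabilities need no longer be monotone in type, and five inequalities between pairs of types take the place of monotonicity.

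One would like a similar closed form for every $n$, at least under increasing differences. Theorem~\ref{t:limits} shows that this is impossible in the following sense: for each $n\ge4$, no family of conditions that each involve a bounded number of types characterizes QRE. The same is true for three actions if increasing differences is dropped or if label independence is added.

Section~\ref{s:games} contains the model and the characterizations, Section~\ref{s:app} an application, and Section~\ref{s:test} the result on testing. The longer proofs are in the Appendix.

\subsection{Related literature}

In a finite game of complete information, each player faces one payoff vector. Regular QRE then amounts to interior play that ranks actions as payoffs do (Goeree and Louis 2021; Velez and Brown 2018). Friedman and Mauersberger (2022) add symmetry axioms. Melo, Pogorelskiy, and Shum (2019) and Hoelzemann, Webb, and Xie (2024) test QRE across several finite games, in the first case through cyclic monotonicity under additive shocks. FG is the closest work. We take from it the model and the idea of building a quantal response function from a candidate strategy.

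We borrow two tools. For two actions, the problem is to extend an increasing function on a partially ordered space, and we use the theorem of Nachbin (1965). Strictly increasing extensions are studied by H\"usseinov (2021), and Theorem~\ref{t:two} is an application of this circle of ideas. To pass from grids to $\R^n$, we round all coordinates with one common random threshold, as in the extension of Lov\'asz (1983). We know of no earlier counterpart to Theorems~\ref{t:three} and~\ref{t:limits}.

\section{The games, equilibrium, and characterization}\label{s:games}

\subsection{Finite-action games with a continuum of types}

Consider a symmetric Bayesian game with actions $1,\dots,n$ and a compact metric type space $\X$. Let $\Delta$ be the simplex of mixed actions, $e_j$ the $j$th unit vector, $e=\sum_je_j$, and $o=e/n$. A strategy is a measurable map $\sigma:\X\to\Delta$. Let $u_x(\sigma)\in\R^n$ be the vector of interim expected payoffs of type $x$ when all opponents use $\sigma$. The players, the prior, and any unknown state matter only through these vectors. We write $u_x=(u_x^1,\dots,u_x^n)$ when $\sigma$ is understood.

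The first assumption below is maintained throughout. The second is imposed only where stated.
\begin{itemize}[leftmargin=3em]
\item[(C)] \textbf{Continuity}: $x\mapsto u_x(\sigma)$ is continuous.
\item[(ID)] \textbf{Increasing differences}: $\X=[0,1]$, and $u_x^{j+1}(\sigma)-u_x^j(\sigma)$ is strictly increasing in $x$ for each $j<n$.
\end{itemize}
Both are needed only at the strategy $\sigma$ under examination.

\subsection{Quantal response equilibrium}

A function $Q:\R^n\to\Delta$ is \emph{regular} if it satisfies:
\begin{itemize}[leftmargin=3em]
\item[(R1)] \textbf{Interiority}: $Q_j(v)>0$ for all $j$ and $v$.
\item[(R2)] \textbf{Continuity}: $Q$ is continuous.
\item[(R3)] \textbf{Responsiveness}: $Q_j(v+te_j)>Q_j(v)$ for $t>0$.
\item[(R4)] \textbf{Monotonicity}: $v^j>v^k$ implies $Q_j(v)>Q_k(v)$.
\end{itemize}
By continuity, tied actions receive equal probability.\footnote{We state (R3) as Velez and Brown (2018) do. FG state it with derivatives, but the function built in their proof is only continuous and strictly increasing, so this is the form for which their theorem is proved.} The symmetry axioms are:
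\begin{itemize}[leftmargin=3em]
\item[(S1)] \textbf{Translation invariance}: $Q(v+\gamma e)=Q(v)$ for all $\gamma\in\R$.
\item[(S2)] \textbf{Label independence}: permuting the entries of $v$ permutes those of $Q(v)$ in the same way.
\end{itemize}

\begin{definition}
A function $Q$ \emph{matches} $\sigma$ on $F\subseteq\X$ if $Q(u_x(\sigma))=\sigma(x)$ for all $x\in F$. The strategy $\sigma$ is a \emph{QRE} if some regular $Q$ matches it on $\X$. It is a \emph{TI-QRE} if $Q$ can be chosen to satisfy (S1), and a \emph{sym-QRE} if $Q$ can be chosen to satisfy (S1) and (S2).
\end{definition}

We call $\sigma$ \emph{rank-preserving} if $\sigma_j(x)-\sigma_k(x)$ always has the sign of $u_x^j-u_x^k$, including when that sign is zero. We call a continuous $Q:\R^n\to\Delta$ \emph{weakly regular} if $Q_j$ is nondecreasing in $v^j$ and $v^j\ge v^k$ implies $Q_j(v)\ge Q_k(v)$.

\subsection{Characterization}

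For $F\subseteq\X$, let $T_F=\{u_x^j: x\in F,\ 1\le j\le n\}$. Let $\kappa,\omega:[0,\infty)\to[0,\infty)$ satisfy $\kappa(0)=0$, $\kappa(t)>0$ for $t>0$, and $\omega(t)\to0$ as $t\to0$. The system $L(F;\kappa,\omega)$ has one unknown $q(v)\in\Delta$ for each $v$ in the grid $T_F^n$. It requires $q(u_x)=\sigma(x)$ for $x\in F$ and, at all grid points,
\begin{gather*}
q_j(v)\ge\kappa(1),\qquad |q_j(v)-q_j(v')|\le\omega(\|v-v'\|),\\
q_j(v+te_j)-q_j(v)\ge\kappa(t)\ \text{ if }t>0,\qquad q_j(v)-q_k(v)\ge\kappa(v^j-v^k)\ \text{ if }v^j\ge v^k.
\end{gather*}

\begin{theorem}\label{t:general}
A strategy $\sigma$ is a QRE if and only if there are $\kappa$ and $\omega$ such that $L(F;\kappa,\omega)$ has a solution for every finite $F\subseteq\X$.
\end{theorem}

\begin{proof}
\emph{Only if}: Restrict $Q$ to a cube containing all payoff vectors, and let $\omega$ be its modulus of continuity. For $t>0$, let $\kappa(t)$ be the minimum of the $Q_j$ and of the differences in (R3) and (R4) over payoff gaps of at least $t$. It is positive by compactness.

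\emph{If}: The set $T=T_\X$ is compact. The maps $q:T^n\to\Delta$ that solve the system for a given finite $F$ form a closed set in the product topology, and these sets have the finite intersection property. So one $q$ solves all the systems.

For $r\in[\min T,\max T]$, write $r=(1-\theta)r^-+\theta r^+$, where $r^-\le r\le r^+$ are the nearest points of $T$. For $\gamma\in(0,1)$, set $\psi_\gamma(r)=r^+$ if $\theta>\gamma$ and $\psi_\gamma(r)=r^-$ otherwise. Extend $\psi_\gamma$ by constants to $\R$. Let $g$ be bounded, continuous, zero on $[\min T,\max T]$, and strictly increasing outside it. Define
\[
Q_j(v)=\int_0^1q_j\big(\psi_\gamma(v^1),\dots,\psi_\gamma(v^n)\big)\,d\gamma+\varepsilon\Big(g(v^j)-\frac1n\sum_kg(v^k)\Big).
\]
This equals $q$ on $T^n$ and is interior for small $\varepsilon>0$. Each $r$ is a continuity point of $\psi_\gamma$ for all but at most one $\gamma$, so $Q$ is continuous. Each $\psi_\gamma$ is nondecreasing, and $\int_0^1\psi_\gamma(r)\,d\gamma=r$ on $[\min T,\max T]$. Hence $r<r'$ implies that $g(r)<g(r')$, or that $\psi_\gamma(r)<\psi_\gamma(r')$ for a positive measure of $\gamma$. This gives (R3) and (R4).
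\end{proof}

For a finite set of types the bounds $\kappa$ and $\omega$ play no role, and the proof gives an exact test: one finite system of linear equations and strict inequalities. We next solve the systems in closed form in two cases.

\begin{theorem}\label{t:two}
Let $n=2$. A strategy $\sigma$ is a QRE if and only if (i) it is continuous and interior, (ii) it is rank-preserving, and (iii) $u_x^1\ge u_{x'}^1$ and $u_x^2\le u_{x'}^2$ imply $\sigma_1(x)\ge\sigma_1(x')$, with equality only if $u_x=u_{x'}$.
\end{theorem}

\begin{proof}
\emph{Only if}: This follows from (C) and (R1)--(R4).

\emph{If}: Identify $\R$ with $(0,1)$ by an increasing homeomorphism. Order $[0,1]^2$ by $v\ge^*v'$ if $v^1\ge v'^1$ and $v^2\le v'^2$. Let $K$ be the union of the diagonal and $\{u_x:x\in\X\}$. Set $p(u_x)=\sigma_1(x)$, and $p=1/2$ on the diagonal. By (i)--(iii) and the compactness of $\X$, the map $p:K\to(0,1)$ is well defined, continuous, and strictly increasing.

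Take distinct $v\ge^*v'$. Assign to $v$ the minimum of $p$ over the points of $K$ above $v$, or $1$ if there are none. Assign to $v'$ the maximum of $p$ over the points of $K$ below $v'$, or $0$ if there are none. The first number exceeds the second, and the extended map is nondecreasing. Nachbin's theorem states that a continuous nondecreasing $[0,1]$-valued function on a closed subset of a compact space with a closed order extends to such a function on the whole space (Nachbin 1965; Minguzzi 2011, Theorem 3.4). So $p$ has a continuous nondecreasing extension $f$ with $f(v)>f(v')$.

This inequality persists at nearby pairs, so countably many extensions $f_m$ serve all pairs. Then $Q_1=\sum_{m\ge1}2^{-m}f_m$ is continuous, strictly increasing, and equal to $p$ on $K$. On the open square, it defines a regular function.
\end{proof}

FG's assumptions (A2) and (A3) turn condition (iii) into strict monotonicity in type, and their (A4) supplies an indifferent type. This yields their Theorem 1. Theorem~\ref{t:two} needs none of these assumptions and allows multidimensional types.

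\begin{theorem}\label{t:three}
Let $n=3$ and assume (ID). A strategy $\sigma$ is a TI-QRE if and only if (i) it is continuous and interior, (ii) it is rank-preserving, and (iii) for all $x<x'$,
\begin{align*}
\text{(a)}\quad&\sigma_1(x')+\sigma_3(x)<1,\\
\text{(b)}\quad&2\sigma_1(x')+\sigma_3(x)<1&&\text{if }u^1_x\le u^2_x,\\
\text{(c)}\quad&\sigma_1(x')+2\sigma_3(x)<1&&\text{if }u^3_{x'}\le u^2_{x'},\\
\text{(d)}\quad&2\sigma_1(x)+\sigma_3(x')>1&&\text{if }u^1_{x'}\ge u^2_{x'},\\
\text{(e)}\quad&\sigma_1(x)+2\sigma_3(x')>1&&\text{if }u^3_x\ge u^2_x.
\end{align*}
\end{theorem}

\begin{proof}
\emph{Only if}: Conditions (i) and (ii) are immediate. Let $\alpha(x)=u_x^1-u_x^2$, which is strictly decreasing, and $\beta(x)=u_x^3-u_x^2$, which is strictly increasing. Up to translation, the vector $v=(\alpha(x),0,\beta(x'))$ arises from $u_{x'}$ by raising the first payoff, and from $u_x$ by raising the third. So $Q_1(v)>\sigma_1(x')$ and $Q_3(v)>\sigma_3(x)$. Now (a) follows from $Q_2(v)>0$. Under their side conditions, (b) follows from $Q_2(v)\ge Q_1(v)$, and (c) from $Q_2(v)\ge Q_3(v)$.

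Likewise, $v'=(\alpha(x'),0,\beta(x))$ has $Q_1(v')<\sigma_1(x)$ and $Q_3(v')<\sigma_3(x')$. Then (d) follows from $Q_2(v')\le Q_1(v')$, and (e) from $Q_2(v')\le Q_3(v')$.

\emph{If}: See Appendix~\ref{a:three}.
\end{proof}

\begin{remark}\label{r:safe}
If $u_x^2$ does not depend on $x$, as when the middle action is a safe option, the argument above needs no translation. Then (i)--(iii) characterize all QRE.
\end{remark}

\section{Application: a graded volunteer's dilemma}\label{s:app}

Consider a version of the volunteer's dilemma (Diekmann 1985) with three effort levels. Actions $1$, $2$, and $3$ supply two, one, and zero units of effort. Each of two players has a private unit cost $x$, drawn independently and uniformly from $[0,1]$. Both receive $B_1>0$ if the highest effort is one unit, and $B_1+B_2$ if it is two. Write $m_j=\int_0^1\sigma_j(x)\,dx$, $\xi=B_2(1-m_1)$, and $\zeta=B_1m_3$.

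\begin{proposition}
A strategy $\sigma$ is a TI-QRE if and only if (i) it is continuous and interior, (ii) $\sigma_1-\sigma_2$, $\sigma_2-\sigma_3$, and $\sigma_1-\sigma_3$ have the signs of $\xi-x$, $\zeta-x$, and $\xi+\zeta-2x$, and (iii) for all $x<x'$, (a) holds, (b) holds if $x\ge\xi$, (c) if $x'\le\zeta$, (d) if $x'\le\xi$, and (e) if $x\ge\zeta$.
\end{proposition}

\begin{proof}
We have $u_x^1=B_1+B_2-2x$, $u_x^2=B_1+B_2m_1-x$, and $u_x^3=B_1(1-m_3)+B_2m_1$. So $u_x^1-u_x^2=\xi-x$ and $u_x^2-u_x^3=\zeta-x$, and Theorem~\ref{t:three} applies.
\end{proof}

With two actions, the probability of abstaining must increase with cost. Here it need not. Near a type that has no payoff ties, all the inequalities have slack. Small oscillations there that preserve each $m_j$ therefore turn a TI-QRE into a non-monotone TI-QRE. A single-crossing property does survive. If $\zeta\in(0,1)$, then (c) and (e) give $\sigma_3(x)<\sigma_3(\zeta)<\sigma_3(x')$ whenever $x<\zeta<x'$.

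\section{Nonparametric testing}\label{s:test}

In Theorems~\ref{t:two} and~\ref{t:three}, a continuous strategy that is not an equilibrium is refuted by at most two of its types. Tests can therefore be built from moment inequalities indexed by pairs. In the following cases, no number of types suffices.

\begin{theorem}\label{t:limits}
Fix $k\ge1$. In each case below, there is a game with $\X=[0,1]$ and a continuous strategy $\sigma$ such that every set of $k$ types is matched by some regular $Q$ satisfying (S1) and (S2).
\begin{enumerate}[label=(\arabic*)]
\item $n=3$, and $\sigma$ is not a QRE.
\item $n=3$, (ID) holds, and $\sigma$ is not a sym-QRE.
\item $n\ge4$ is arbitrary, (ID) holds, and $\sigma$ is not a QRE.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{a:limits}.
\end{proof}

Thus Theorem~\ref{t:three} has no bounded counterpart without (ID), for sym-QRE, or for more actions. In each example, one type implies a bound on $Q$ at a payoff vector that no type faces. A second type relays the bound to another such vector, and so on, until it contradicts the behavior of the last type. Omitting one relay breaks the chain. The work lies in showing that no shorter chain exists, which we do by constructing the matching functions.

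\section{Conclusion}

We have characterized QRE for any finite number of actions and arbitrary continuous payoffs. The characterization reduces to pairwise conditions for two actions, and for three actions under increasing differences and translation invariance. For four or more actions, it cannot be reduced to conditions on boundedly many types.

One case is not settled in this respect: three actions with increasing differences, without translation invariance, and with a middle payoff that depends on type. Theorem~\ref{t:general} characterizes QRE there, but we do not know whether a bounded test exists.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Diekmann, A. (1985). Volunteer's dilemma. \emph{Journal of Conflict Resolution} 29.

Friedman, E., and D. Gon\c{c}alves (2024). Quantal response equilibrium with a continuum of types: Characterization and nonparametric identification. arXiv:2307.08011, draft of March 2024.

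Friedman, E., and F. Mauersberger (2022). Quantal response equilibrium with symmetry: Representation and applications. Working paper.

Goeree, J. K., C. A. Holt, and T. R. Palfrey (2005). Regular quantal response equilibrium. \emph{Experimental Economics} 8.

Goeree, J. K., and P. Louis (2021). M equilibrium: A theory of beliefs and choices in games. \emph{American Economic Review} 111.

Hoelzemann, J., R. Webb, and E. Xie (2024). Non-parametric identification and testing of quantal response equilibrium. Bank of Canada Staff Working Paper 2024-24.

H\"usseinov, F. (2021). Extension of strictly monotonic functions and utility functions on order-separable spaces. \emph{Linear and Nonlinear Analysis} 7.

Lov\'asz, L. (1983). Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}. Springer.

McKelvey, R. D., and T. R. Palfrey (1995). Quantal response equilibria for normal form games. \emph{Games and Economic Behavior} 10.

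Melo, E., K. Pogorelskiy, and M. Shum (2019). Testing the quantal response hypothesis. \emph{International Economic Review} 60.

Minguzzi, E. (2011). Normally preordered spaces and utilities. arXiv:1106.4457.

Nachbin, L. (1965). \emph{Topology and Order}. Van Nostrand.

Velez, R. A., and A. L. Brown (2018). Empirical equilibrium. arXiv:1804.07986.
\par\endgroup

\appendix
\section{Omitted Proofs}

\subsection{Proof of Theorem~\ref{t:three}: sufficiency}\label{a:three}

Assume (i)--(iii). The problem is unchanged if we reverse the order of types and exchange actions $1$ and $3$. We refer to this as \emph{symmetry}. We write $\vee$, $\wedge$, and $\med$ for maximum, minimum, and median.

\paragraph{Step 1: A weakly regular function suffices.}
Consider the inequalities (b)--(e), for $x\le x'$, and the inequalities $\sigma_j(x)\ge\sigma_k(x)$, for $u_x^j\ge u_x^k$. The \emph{slack} of each is a continuous function on a compact set and is linear in $\sigma-o$. It is positive, except where the types involved coincide and have the relevant payoff tie. By (ID), at most three types have a tie.

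Let $D$ consist of $0$ and all payoff differences $u_x^j-u_x^k$ at these types. Set
\[
\varphi_m(d)=\int_0^d\exp(-r^2)\big(\operatorname{dist}(r,D)-1/m\big)^+dr,\qquad \rho^m_j(v)=\sum_k\varphi_m(v^j-v^k).
\]
Each $\varphi_m$ is odd, bounded, and nondecreasing. Near a type with a tie, $\rho^m(u_x)$ is constant and equal across the tied actions. So each slack of $x\mapsto\rho^m(u_x)$ vanishes near the zeros of the corresponding slack of $\sigma$. Its absolute value is therefore at most a constant $C_m$ times that slack.

Given $\eta>0$, choose $\theta_m>0$ with $\sum_m\theta_mC_m<1$ and $\sum_m\theta_m\|\rho^m\|_\infty<\eta/3$, and let $\rho=\sum_m\theta_m\rho^m$. Then $\sigma'(x)=(\sigma(x)-\eta o-\rho(u_x))/(1-\eta)$ satisfies (ii) and (b)--(e), with the payoffs $u_x$ held fixed. For small $\eta$, it also satisfies (i) and (a), by compactness. Suppose a weakly regular $Q'$ with (S1) has $Q'(u_x)=\sigma'(x)$ for all $x$. Then $(1-\eta)Q'+\eta o+\rho$ satisfies (S1) and matches $\sigma$. It is regular, because $\sum_m\theta_m\varphi_m$ is strictly increasing. So it is enough to find a weakly regular function with (S1), and we write $\sigma$ again for $\sigma'$.

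\paragraph{Step 2: Three monotone functions.}
Extend $\sigma$ affinely to $[1,2]$, ending at a point $p\in\Delta$ with $p_3>p_2>p_1>0$, $p_1<\sigma_1(1)$, and $p_3>\sigma_3(1)$. Extend it symmetrically to $[-1,0]$. There are then $\xi,\zeta$ interior to $I=[-1,2]$ such that $\sigma_1-\sigma_2$ has the sign of $\xi-x$ and $\sigma_2-\sigma_3$ has the sign of $\zeta-x$.

The inequalities (a)--(e) hold on $I$, with the side conditions in (b)--(e) read as $x\ge\xi$, $x'\le\zeta$, $x'\le\xi$, and $x\ge\zeta$. Indeed, if $x'>1$, replacing $x'$ by $x\vee1$ preserves the side condition and strictly reduces the slack. The same holds for replacing $x<0$ by $x'\wedge0$. When $x=x'$, every slack is nonnegative.

Let $\tau=(1-\sigma_3)/2$, and define
\[
w(x)=\begin{cases}\frac12\big(\max_{[x,2]}\sigma_1+\min_{[\xi,x]}\tau\big)&x\ge\xi,\\[2pt]
\frac12\wedge\frac12\big(\min_{[-1,x]}\sigma_1+\max_{[x,\xi]}\tau\big)&x\le\xi,\end{cases}
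\qquad y(x)=\tfrac12\Big(\max_{[-1,x]}\sigma_3+\min_{[x,2]}(1-\sigma_1)\Big).
\]
By (b) and (d), $w$ is continuous and nonincreasing, takes values in $(0,1/2]$, and lies strictly between $\sigma_1$ and $\tau$ except at $\xi$, where all three agree. By symmetry, (c) and (e) give a continuous nondecreasing $z\le1/2$ that lies strictly between $\sigma_3$ and $(1-\sigma_1)/2$ except at $\zeta$. By (a), the continuous nondecreasing function $y$ lies strictly between $\sigma_3$ and $1-\sigma_1$.

Write $W(w)=(w,w,1-2w)$, $Z(z)=(1-2z,z,z)$, and $Y(y)=(1-y,0,y)$. Write $p\succeq p'$ if $p_1\ge p_1'$ and $p_3\ge p_3'$, and $p\succ p'$ if both inequalities are strict. We have shown that
\begin{equation}\label{e:sep}
\begin{aligned}
&W(w(x))\succ\sigma(x)\ \text{ for }x>\xi,&&\sigma(x)\succ W(w(x))\ \text{ for }x<\xi,\\
&Z(z(x))\succ\sigma(x)\ \text{ for }x<\zeta,&&\sigma(x)\succ Z(z(x))\ \text{ for }x>\zeta,
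\end{aligned}
\end{equation}
with equality at $\xi$ and $\zeta$ respectively, and that $Y(y(x))\succ\sigma(x)\succ e_2$.

\paragraph{Step 3: Upper and lower tables.}
A \emph{table} is a map $q:I^2\to\R^3$ whose entries sum to one and such that:
\begin{itemize}[leftmargin=3em]
\item[(T1)] $q_1(s,t)$ is nonincreasing in $s$, $q_3$ is nondecreasing in $t$, and $q_2$ is nondecreasing in $s$ and nonincreasing in $t$;
\item[(T2)] $q_1=q_2$ when $s=\xi$, and $q_2=q_3$ when $t=\zeta$.
\end{itemize}
We construct continuous tables $B^+$ and $B^-$ with
\begin{equation}\label{e:B}
B^+(x,x)\succeq\sigma(x)\succeq B^-(x,x),\qquad B_2^+\ge0,\qquad B^-_1,B_3^-\ge0.
\end{equation}

If $\xi=\zeta$, then $w(\xi)=z(\xi)=1/3$. With $a=(1-3z(s))^+$ and $c=(1-3w(t))^+$, take
\begin{align*}
B^+&=(1-a)(1-c)\,o+a(1-c)\,e_1+(1-a)c\,e_3+ac\,Y(\tfrac12),\\
B^-&=W(w(t)\vee\tfrac13)+Z(z(s)\vee\tfrac13)-o.
\end{align*}
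These are tables with nonnegative entries. On the diagonal, $B^+$ equals $Z(z(x))$ for $x\le\xi$ and $W(w(x))$ for $x\ge\xi$, and $B^-$ does the opposite. So \eqref{e:sep} gives \eqref{e:B}.

Now let $\xi\ne\zeta$. Both $\sigma_1(\xi)$ and $\sigma_3(\zeta)$ exceed $1/3$ if $\xi<\zeta$, and both are below $1/3$ if $\zeta<\xi$. Put
\[
\bar w=w(t\vee\xi),\quad \bar z=z(s\wedge\zeta),\quad \underline w=w(t\wedge\xi),\quad \underline z=z(s\vee\zeta).
\]
Put $\bar y=1/2$ if $\xi<\zeta$, and $\bar y=y(\med(\zeta,s,\xi))$ otherwise. In either case, \eqref{e:sep} gives
\begin{equation}\label{e:facts}
\bar z\le\tfrac13\ \text{ and }\ \bar w\le1-2\bar z\quad\text{for }s\le\xi,\qquad\quad
\underline z\ge\tfrac13\ \text{ and }\ \underline w\ge1-2\underline z\quad\text{for }s\ge\xi,
\end{equation}
where we used $\bar w\le\sigma_1(\xi)\le\underline w$. The symmetric statements hold too. Define
\[
P^+=\begin{cases}Z(\bar z)&s<\xi,\ t\le\zeta\\ W(\bar w)&s\ge\xi,\ t>\zeta\\ Y(\bar y)&s<\xi,\ t>\zeta\\ W(\bar w\vee\frac13)+Z(\bar z\vee\frac13)-o&s\ge\xi,\ t\le\zeta,\end{cases}
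\]
\[
P^-=\begin{cases}W(\underline w)&s\le\xi,\ t<\zeta\\ Z(\underline z)&s>\xi,\ t\ge\zeta\\ e_2&s>\xi,\ t<\zeta\\ W(\underline w\wedge\frac13)+Z(\underline z\wedge\frac13)-o&s\le\xi,\ t\ge\zeta.\end{cases}
\]
Property (T2) follows from \eqref{e:facts} and its symmetric version. Property (T1) is clear within each region. Across $s=\xi$, it requires $1-2\bar z\ge\bar w\vee\frac13\ge\bar z$ for $P^+$ when $t\le\zeta$, and $1-2\underline z\le\underline w\wedge\frac13\le\underline z$ for $P^-$ when $t\ge\zeta$. These follow from \eqref{e:facts}, and the corresponding crossings of $t=\zeta$ are symmetric. Crossings into the region of $e_2$ are immediate. Crossings into the region of $Y$ require $\bar z\le\bar y\le1-\bar w$. This is clear if $\xi<\zeta$, and otherwise
\[
\bar z\le\sigma_3(\zeta)<y(\zeta)\le\bar y\le y(\xi)<1-\sigma_1(\xi)\le1-\bar w.
\]
So $P^+$ and $P^-$ are tables.

They also satisfy \eqref{e:B}. The sign conditions are direct, and the comparisons with $\sigma$ follow from \eqref{e:sep} outside the fourth regions. At a diagonal point of the fourth region, $P_1^+=(w\vee\frac13-\frac13)+1-2(z\vee\frac13)$. This is at least $1-2z\ge\sigma_1$ if $z\ge\frac13$, and at least $w\ge\sigma_1$ otherwise. The third entry is symmetric. For $P^-$, reverse every inequality.

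It remains to remove the jumps. Let $\lambda,\mu:I\to[0,1]$ be continuous. Let them vanish at $\xi$ and $\zeta$ respectively, be nondecreasing away from those points, and equal $1$ outside small disjoint neighborhoods of them. For $P=P^\pm$, with $\lambda=\lambda(s)$ and $\mu=\mu(t)$, set
\[
B^\pm=\lambda\mu P(s,t)+(1-\lambda)\mu P(\xi,t)+\lambda(1-\mu)P(s,\zeta)+(1-\lambda)(1-\mu)P(\xi,\zeta).
\]
The map $P\mapsto P(\xi,t)+\lambda(s)(P(s,t)-P(\xi,t))$ preserves (T1) and (T2), as does its analogue in $t$. So $B^\pm$ are tables. They are continuous, since each term is bounded and its weight vanishes wherever it can jump.

On the diagonal, only points near $\xi$ or $\zeta$ have changed. Near $\xi$,
\[
B^+(x,x)=\lambda(x)P^+(x,x)+(1-\lambda(x))W(w(x\vee\xi)).
\]
For $x\ge\xi$, both vectors are $\succeq\sigma(x)$. As $x\uparrow\xi$, the vector $P^+(x,x)$ tends to $Z(z(\xi))$ or $Y(y(\xi))$, which is $\succ\sigma(\xi)$, while $W(w(\xi))-\sigma(x)$ tends to zero. So $B^+(x,x)\succeq\sigma(x)$ if $\lambda$ rises fast enough. Similarly, near $\xi$,
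\[
B^-(x,x)=\lambda(x)P^-(x,x)+(1-\lambda(x))W(w(x\wedge\xi)).
\]
Both vectors are $\preceq\sigma(x)$ for $x\le\xi$. As $x\downarrow\xi$, the first tends to $e_2$ or $Z(z(\xi))$, which is $\prec\sigma(\xi)$, and the same choice of $\lambda$ works. The argument near $\zeta$ is symmetric. This proves \eqref{e:B}.

\paragraph{Step 4: A table with diagonal $\sigma$.}
For $j=1,3$, let $d_j^\pm(s,t)$ be the minimum of $|B_j^\pm(x,x)-\sigma_j(x)|$ over $x$ between $s$ and $t$. Define
\[
q=\begin{cases}B^+-d_1^+(e_1-e_2)-d_3^+(e_3-e_2)&s\le t,\\ B^-+d_1^-(e_1-e_2)+d_3^-(e_3-e_2)&s\ge t.\end{cases}
\]
Both formulas give $\sigma(x)$ at $(x,x)$, so $q$ is continuous. The minima fall as the interval between $s$ and $t$ grows, which gives (T1). At $\xi$,
\[
B_2^+(\xi,\xi)\le\sigma_2(\xi)=\sigma_1(\xi)\le B_1^+(\xi,\xi)=B_2^+(\xi,\xi),
\]
so $B^+(\xi,\xi)=\sigma(\xi)$. The same holds for $B^-$ and at $\zeta$. Thus the $d_j^\pm$ vanish when $s=\xi$ or $t=\zeta$, which gives (T2).

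For $s\le t$, we have $q_2\ge B_2^+\ge0$, $q_1(s,t)\ge\sigma_1(t)$, and $q_3(s,t)\ge\sigma_3(s)$. For $s\ge t$, we have $q_1\ge B_1^-\ge0$, $q_3\ge B_3^-\ge0$, and $q_2(s,t)\ge\sigma_2(t)$. So $q$ takes values in $\Delta$.

\paragraph{Step 5: The quantal response function.}
Choose a continuous nonincreasing $s:\R\to I$ with $s(\alpha(x))=x$ on $[0,1]$ and $s(0)=\xi$. Choose a continuous nondecreasing $t:\R\to I$ with $t(\beta(x))=x$ on $[0,1]$ and $t(0)=\zeta$. Let
\[
\tilde Q(v)=q\big(s(v^1-v^2),\,t(v^3-v^2)\big).
\]
Then $\tilde Q$ is continuous, satisfies (S1), and matches $\sigma$. By (T1), each $\tilde Q_j$ is nondecreasing in $v^j$. By (T1) and (T2), action $2$ is weakly ranked correctly against each of the others. Only the ranking of $1$ against $3$ may fail.

Let $M=(\tilde Q_1+\tilde Q_3)/2$ and $h=(\tilde Q_1-\tilde Q_3)/2$. By (T1), $M$ is nondecreasing in $v^1$ and in $v^3$. Let $E$ consist of the translates of the $u_x$ and of all $v$ with $v^2$ weakly between $v^1$ and $v^3$. On $E$, the function $h$ weakly has the sign of $v^1-v^3$ and vanishes when $v^1=v^3$. The part of $E$ with $|v^1-v^3|\le1$ is compact up to translation. Hence there is a continuous, odd, nondecreasing $\psi$ with $|h(v)|\le|\psi(v^1-v^3)|$ on $E$. Put
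\[
h'=\med\big(0,h,\psi(v^1-v^3)\big),\qquad Q=(M+h',\ \tilde Q_2,\ M-h').
\]
Then $Q=\tilde Q$ on $E$, and $Q$ ranks $1$ against $3$ correctly. Off $E$, both $\tilde Q_1$ and $\tilde Q_3$ are on the same side of $\tilde Q_2$, and $Q_1,Q_3$ lie between them. So the other rankings are preserved. Finally, $Q_1=\med(M,\tilde Q_1,M+\psi)$ is nondecreasing in $v^1$, and $Q_3=\med(M,\tilde Q_3,M-\psi)$ is nondecreasing in $v^3$. Thus $Q$ is weakly regular, satisfies (S1), and matches $\sigma$. \qed

\subsection{Proof of Theorem~\ref{t:limits}}\label{a:limits}

Call a vector \emph{sorted} if its entries are nonincreasing. A \emph{lattice response} is a map $R$ from sorted integer vectors, taken modulo $e$, to sorted points of $\Delta$, such that $R_j(v+e_j)\ge R_j(v)$ whenever $v$ and $v+e_j$ are sorted.

\begin{lemma}\label{l:lattice}
Every lattice response $R$ yields a weakly regular $Q$ with (S1) and (S2) that equals $R$ at sorted integer vectors without ties. For sorted $v$, the value $Q(v)$ depends only on $R$ at the points $\lfloor v+\gamma e\rfloor$, $\gamma\in[0,1)$.
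\end{lemma}

\begin{proof}
Average the entries of $R(v)$ within each block of tied payoffs, and extend to $\mathbb Z^n$ by permutation. Call the result $\hat R$. It weakly preserves ranks. To compare $v$ with $v+e_j$, sort $v$ so that $j$ is first in its block, at position $i$. Then $j$ is last in its block at $v+e_j$, again at position $i$. In this ordering,
\[
\hat R_j(v)\le R_i(v)\le R_i(v+e_j)\le\hat R_j(v+e_j).
\]
Now take $Q(v)=\int_0^1\hat R(\lfloor v+\gamma e\rfloor)\,d\gamma$. It is continuous by dominated convergence and satisfies (S1) by periodicity in $\gamma$. It inherits the other properties from $\hat R$.
\end{proof}

Each payoff difference of $\lfloor v+\gamma e\rfloor$ is the floor or the ceiling of the corresponding difference of $v$.

In each case we construct a path of payoff vectors, divided into segments, and more than $2k+2$ lattice responses. On each segment, all but at most two of the resulting functions $Q$ agree. We let the path be $x\mapsto u_x$, in a game where payoffs depend only on a player's own type and action, and we let $\sigma$ be the common value. Then $\sigma$ is continuous, and any $k$ types are matched by one of the functions $Q$.

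We then show that $\sigma$ violates, by a positive margin, a linear inequality implied by weak regularity. Finally, we mix $\sigma$ and every $Q$ with the logit function, using a small weight. This makes each $Q$ regular and preserves the violation.

\paragraph{Cases (1) and (2).}
Use the coordinates $(a,c)=(v^1-v^2,v^2-v^3)$. Let $\Gamma:\mathbb Z\to\mathbb Z^2$ be the staircase with $\Gamma(0)=(2,2)$ that steps from $\Gamma(\ell)$ by $(1,0)$ if $\ell\equiv0,1,2$ and by $(0,1)$ if $\ell\equiv3,4,5$, modulo $6$. Every point of $\mathbb Z^2$ is uniquely of the form $[\ell,h]=\Gamma(\ell)+h(-1,1)$. We call $h$ its level.

We seek bounded maps $r:\mathbb Z^2\to\R^3$, with entries summing to zero, such that $r_1$ is nondecreasing along $(1,0)$, $r_2$ along $(-1,1)$, and $-r_3$ along $(0,1)$. For $|h|\ge2$, set $r=5\operatorname{sign}(h)(-1,2,-1)$. For $|h|\le1$, set
\[
\begin{array}{c|cccccc}
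\ell\bmod6&0&1&2&3&4&5\\\hline
r_2&0&3h+1&3h-1&0&3h-1&3h+1
\end{array}
\]
with $r_1=0$ for $\ell\equiv0,1,2,3$ and $r_3=0$ for $\ell\equiv3,4,5,0$.

Clearly $r_2$ is nondecreasing in $h$. The conditions on $r_1$ and $r_3$ hold with equality for steps within a level. Steps between levels in $\{-1,0,1\}$ are of two kinds.
\begin{itemize}
\item A step $(0,1)$ goes from $[\ell,h]$ to $[\ell+1,h+1]$, for $\ell\equiv0,1,2$ and $h\in\{-1,0\}$. It changes $-r_3$ from $0$ to $3h+4$, from $3h+1$ to $3h+2$, or from $3h-1$ to $0$.
\item A step $(1,0)$ goes from $[\ell,h]$ to $[\ell+1,h-1]$, for $\ell\equiv3,4,5$ and $h\in\{0,1\}$. It changes $r_1$ from $0$ to $4-3h$, from $1-3h$ to $2-3h$, or from $-3h-1$ to $0$.
\end{itemize}
All these steps have slack at least $1$, as do the steps between levels $\pm1$ and $\pm2$.

Fix a large $N$. For $d=1,\dots,N-1$, obtain $r^d$ from $r$ by adding $(\frac12,0,-\frac12)$ at $[\ell,0]$ for all $\ell<6d$, and setting
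\[
r^d[6d,0]=(0,\tfrac12,-\tfrac12),\qquad r^d[6d,1]=(-\tfrac12,\tfrac12,0).
\]
The conditions still hold within levels and for $r_2$. They hold between levels because no entry has moved by more than $1/2$. So $R^d=(\frac12,\frac13,\frac16)+\theta r^d$ is a lattice response for small $\theta>0$.

Let $S=[0,0]$, $E=[6N,0]$, $U_i=[6i,1]=(3i+1,3i+3)$, and $L_i=[6i+3,-1]=(3i+6,3i+1)$. Give $[\ell,h]$ the payoff vector $(\Gamma_1(\ell),h,-\Gamma_2(\ell))$. Take the piecewise linear path through
\[
E,\ U_{N-1},\ \dots,\ U_1,\ S,\ 0,\ L_0,\ \dots,\ L_{N-1}.
\]
The maps $r^d$ differ only at the $U_i$ and at the points $[\ell,0]$ with $6\le\ell\le6N-6$. The rectangle in $(a,c)$ spanned by a segment contains none of these points other than the segment's endpoints. So on each segment, all but at most two of the functions $Q$ agree.

Suppose a weakly regular $Q$ matches $\sigma$. Then
\begin{gather*}
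Q_1[6i+3,0]\ge Q_1[6i,0],\qquad Q_2[6i+3,0]\ge\sigma_2(L_i),\\
Q_3[6i+6,0]\le Q_3[6i+3,0],\qquad Q_2[6i,0]\le\sigma_2(U_i).
\end{gather*}
Chaining these inequalities gives
\[
\sigma_1(E)+\sigma_2(E)\ge\sigma_1(S)+\sum_{i=0}^{N-1}\sigma_2(L_i)-\sum_{i=1}^{N-1}\sigma_2(U_i).
\]
The left side is $5/6$ and the right side is $5/6+\theta/2$. This proves case (1).

For case (2), exchange the labels $1$ and $3$, in both payoffs and choices, on the part of the path after $0$. Under (S2), the new data are equivalent to the old. Both $a$ and $c$ strictly decrease before $0$ and strictly increase after it, so the new payoffs satisfy (ID).

\paragraph{Case (3): the path.}
Let $m=n-3$. Describe a sorted vector, modulo $e$, by $a=v^1-v^2$, $c=v^{n-1}-v^n$, and the $m$ middle gaps $g=(v^2-v^3,\dots,v^{n-2}-v^{n-1})$. Let $G=v^2-v^{n-1}$ be the sum of the middle gaps. The reflection $v\mapsto(-v^n,\dots,-v^1)$, applied also to deviations from $o$, exchanges $a$ and $c$ and preserves all the monotonicity requirements.

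Fix a large even $N$, and let $A_i=n+2i$. Choose integer payoff vectors $u_1,\dots,u_N$ as follows.
\begin{itemize}
\item The vector $u_i$ has $a=c=A_i$ and middle gaps $g^i$, with sum $G_i$.
\item All entries of $g^1$ are at least $A_N$, and all entries of $g^{i+1}-g^i$ are positive.
\item $G_2-G_1=A_1$, and $G_{i+1}-G_i=A_{i-1}$ for $i\ge2$.
\item $u_{i+1}^2=u_i^2$ for even $i$, and $u_{i+1}^{n-1}=u_i^{n-1}$ for odd $i$.
\end{itemize}
Join $u_i$ to $u_{i+1}$ by a continuous segment on which all gaps strictly increase, $a=c$, and $a$ reaches $A_i+1$ before $G$ reaches $G_i+1$. Traversed backward, this path satisfies (ID).

\emph{Box $i$} is the set of sorted lattice points with $g=g^i$ and $a,c\le A_i$. The \emph{corridor} is the set of points $\lfloor u+\gamma e\rfloor$ with $u$ on the path. Corridor points from segment $i$ have $g^i\le g\le g^{i+1}$, and either
\begin{equation}\label{e:corr}
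a,c\in\{A_i,A_i+1\}\ \text{ and }\ G\le G_i+1,\qquad\text{or}\qquad a,c\in\{A_i+1,A_i+2\}.
\end{equation}

\paragraph{Case (3): the lattice responses.}
Let $y_i=(4m+2)^{-i}$. Let $\delta_i=4y_{i+1}$ for $i<N$, and $\delta_N=0$. Fix $d\in\{3,\dots,N-1\}$. We prescribe sorted vectors $r$, with entries summing to zero, on every box except box $d$.

On box $1$, let $r=0$ except at $u_1$, where $r=(y_2,\dots,y_2,0,-(n-2)y_2)$. On each box $i>d$, let $r=(\delta_i,0,\dots,0,-\delta_i)$. For even $i<d$, write $H=A_{i-1}$, $y=y_i$, $\eta=y_{i+1}$, and $\delta=4\eta$, so that $y=m\delta+2\eta$. On box $i$, use the following values, where an entry after a semicolon is repeated $m$ times:
\[
{\small\begin{array}{c|ccc}
&a=0&0<a<H&H\le a\le H+2\\\hline
c=H+1,\,H+2&(\delta,\dots,\delta,-(n-1)\delta)&(\delta,\delta,0,\dots,0,-2\delta)&(\delta,0,\dots,0,-\delta)\\
c=H&(y,y,0;-2y/m)&(y,0,0;-y/m)&(y,-\eta,-\eta;-\delta)\\
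c=H-2,\,H-1&(y,y,0;-2y/m)&(y,0,0;-y/m)&(y,0,-2\eta;-\delta)\\
c<H-2&0&0&0
\end{array}}
\]
For odd $i$ with $3\le i<d$, use the reflection of this array. In every box, $r_1$ is nondecreasing in $a$ and $r_n$ is nonincreasing in $c$; here we use $y/m\le3\delta/2$. At the remaining corridor points, prescribe $r_2=\dots=r_{n-1}=0$. Let $D$ be the set of all points with a prescription.

For $2\le l\le j\le n-1$, write $(p,j)\trianglelefteq(p',l)$ if $p'=p+\sum_{b=l}^jt_be_b$ modulo $e$, with all $t_b\ge0$. This relation is transitive. Setting the other $t_b$ to zero, we have
\[
a(p')=a(p)-t_2,\qquad c(p')=c(p)+t_{n-1},\qquad G(p')=G(p)+t_2-t_{n-1}.
\]
If $p,p'\in D$ both have $G=G_i$, then both have $g=g^i$, so $t_2=\dots=t_{n-1}$.

We claim that $(p,j)\trianglelefteq(p',l)$ implies $r_j(p)\le r_l(p')$ for $p,p'\in D$. This is clear if $p=p'$. Otherwise, a violation requires $r_j(p)>0$ or $r_l(p')<0$. By reflection, it suffices to examine such entries in box $1$ and in the even boxes $i<d$.

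\emph{A positive entry in box $1$.} Here $p=u_1$ and $j\le n-2$, so $t_{n-1}=0$. If $t_2=0$, then $p'=p$. Otherwise $l=2$ and $a(p')<A_1$, so $p'$ is not in the corridor. This forces $t_2=A_1$. Then $p'$ is the point $(a,c)=(0,A_1)$ of box $2$, where $r_2=y_2$.

\emph{A positive entry in box $i$.} Here $a(p)<H$, so $a(p')<H$ and $G(p')<G_{i+1}$. If $t_{n-1}=0$, then $G(p')\ge G_i$. So $p'$ lies in box $i$, and $p'=p$. If $t_{n-1}>0$, then $j=n-1$, so $a(p)=0$ and $c(p)>H$. Then $a(p')=0$, $c(p')>H$, and $G(p')<G_i$. No such point is in $D$.

\emph{A negative entry in box $i$.} Here $c(p)\le c(p')\le H$. There are three possibilities.
\begin{itemize}
\item $G(p)>G_i$. By \eqref{e:corr}, $p$ lies in a later box, so $t_{n-1}-t_2\ge H$. Hence $t_2=0$, $t_{n-1}=c(p')=H$, and $j=n-1$. Thus $p$ is in box $i+1$, and $i+1<d$. The first middle gap is larger at $p$, so $t_3>0$ and $l\le3$. Therefore $r_l(p')=-\eta$ and $a(p')\ge H$. At $p=(a(p'),0)$, the reflected array gives $r_{n-1}=-y_{i+1}=-\eta$.
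\item $G(p)=G_i$. Then $p$ is in box $i$, and all $t_b$ equal some $t\ge1$. So $l=2$ and $j=n-1$, and $r_2(p')=-\eta$ with $c(p')=H$ and $a(p')\ge H$. Since $a(p)=a(p')+t\le H+2$, we have $t\le2$. Hence $r_{n-1}(p)\le r_3(p)=-2\eta$.
\item $G(p)<G_i$. Then $t_2>0$, so $l=2$ and $a(p')\ge H$. Hence $a(p)\ge H+G_i-G(p)$. But by \eqref{e:corr}, a point of $D$ with $G<G_i$ and $c\le H$ has $a\le H$, or has $a=H+1$ and $G\le G_i-2$. So this case does not occur.
\end{itemize}
This proves the claim.

Let $K_0$ bound all prescribed entries in absolute value, for all $d$. For $2\le j\le n-1$ and every sorted lattice point $v$, define
\[
r_j(v)=\min\big(\{K_0\}\cup\{r_l(p'):p'\in D,\ (v,j)\trianglelefteq(p',l)\}\big).
\]
By the claim, this agrees with the prescription on $D$. By transitivity, $r_j(v)\le r_j(v+e_j)$ and $r_2\ge\dots\ge r_{n-1}$. Outside the boxes in use, set
\[
r_n=-K(1+a+c),\qquad r_1=K(1+a+c)-\sum_{j=2}^{n-1}r_j,\qquad K=3nK_0.
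\]
Increasing $a$ or $c$ never leads into a box from outside it. So $r$ is sorted, $r_1$ is nondecreasing in $a$, and $r_n$ is nonincreasing in $c$.

Choose $M$ so that $v^1-v^n\le M$ on the boxes and the corridor. Let $R^d=o+\theta r$ where $v^1-v^n\le M$, and $R^d=e_1$ elsewhere. For small $\theta>0$, this is a lattice response: only raising $v^1$ can leave the region $v^1-v^n\le M$, and only raising $v^n$ can enter it. On the corridor points of segment $i$, the value of $R^d$ is the same for all $d\notin\{i,i+1\}$, as required.

\paragraph{Case (3): the contradiction.}
Suppose a weakly regular $Q$ matches $\sigma$, and let $f=(Q-o)/\theta$. We have $f_{n-2}(u_1)=y_2$. Raise payoffs $n-2,n-3,\dots,2$, in this order, until the middle gaps equal $g^2$. The vector stays sorted throughout. Each raise preserves the lower bound for the action raised, and the ranking passes that bound to the next action. We reach a vector $v$ with the following property for $i=2$:
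\begin{equation}\label{e:chain}
v^j=u_i^j\ \text{ for }2\le j\le n-1,\qquad (a,c)=(0,A_{i-1}),\qquad f_2(v)\ge y_i.
\end{equation}

Suppose \eqref{e:chain} holds for an even $i$. Then $f_1(v)\ge y_i$. Raising $v^1$ to $u_i^1$ gives the vector $v'=u_i+2e_n$, so
\[
f_1(v')\ge y_i,\qquad f_n(v')\ge-\delta_i.
\]
If $i<N$, the entries of $f(v')$ are sorted and sum to zero, so $2f_3(v')\le-y_i+m\delta_i=-2y_{i+1}$. Now lower payoffs $3,\dots,n-1$, in this order, until the middle gaps equal $g^{i+1}$. This yields a vector with the middle payoffs of $u_{i+1}$, with $(a,c)=(A_i,0)$, and with $f_{n-1}\le-y_{i+1}$. That is the reflection of \eqref{e:chain} for $i+1$. The reflected argument then gives \eqref{e:chain} for $i+2$.

By induction we reach $i=N$, where $f_1(v')\ge y_N>0$ and $f_n(v')\ge0$. This is impossible for a sorted vector whose entries sum to zero. Every step was linear in $\sigma$ at the types $u_1,\dots,u_N$, so the contradiction survives a small perturbation of $\sigma$. \qed

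\end{document}
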